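\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\phi}{\varphi}
\newcommand{\DMK}{\ensuremath{\overline{\mathrm{K}}}}
\newcommand{\DMDK}{\ensuremath{\overline{\mathrm{DK}}}}
\newcommand{\NExpTime}{\textsc{NExpTime}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the exponential-sized model property\\ for Maslov's class $\overline{\text{K}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

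\begin{document}
\maketitle

\begin{abstract}
Maslov's class \DMK{} is a decidable fragment of First-Order Logic. Fiuk, Kiero\'nski and Michielini proved that each of its satisfiable sentences $\phi$ has a model of size $2^{\cO(|\phi|\cdot\log|\phi|)}$, and that its satisfiability problem is \NExpTime-complete. We give a short direct proof with the same bound. It consists of one elementary lemma on polynomials over a finite field and one induction on the quantifier prefix. It uses no games, no Skolem normal form and no probability, and it covers constants and conjunctions without extra work.
\end{abstract}

\section{Introduction}

Several classical decidable fragments of First-Order Logic, among them the equality-free monadic, Ackermann and G\"odel classes, have a common generalisation due to Maslov~\cite{Mas71}. Its version for satisfiability is denoted by \DMK. In prenex form, it consists of the sentences
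\begin{equation}\label{eq:prenex}
\forall x_1\ldots\forall x_K.\ \mathrm{Q}_1y_1\ldots\mathrm{Q}_My_M.\ \psi ,
\end{equation}
where $K,M\ge0$ and each $\mathrm{Q}_i$ is $\forall$ or $\exists$. The quantifier-free formula $\psi$ may use constants, but no other function symbols and no equality. Each of its atoms must be of one of three kinds:
\begin{enumerate}[label=(\alph*),nosep]
\item it has at most one variable;
\item its set of variables is exactly $\{x_1,\ldots,x_K\}$;
\item it contains some $y_i$, and $\mathrm{Q}_i=\exists$ for the largest such $i$.
\end{enumerate}

Decidability was obtained by Maslov's inverse method, and later by resolution~\cite{FLTZ93,HuS99}. The finite model property and the exact complexity were settled in 2024 by Fiuk, Kiero\'nski and Michielini~\cite{FKM24}, by means of satisfiability games and coloured paradoxical tournaments. Fiuk~\cite{Fiu26b} has recently simplified their proof. He first reduces \DMK{} to a solvable Skolem class, and then refines Goldfarb's random models for that class until they have the required size.

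\heading{Our contribution.}
We give a simpler proof of the main theorem of~\cite{FKM24}.

\begin{theorem}\label{thm:main}
If a sentence $\phi$ of \DMK{} has a model, then it has one with $2^{\cO(|\phi|\cdot\log|\phi|)}$ elements. The satisfiability problem for \DMK{} is \NExpTime-complete.
\end{theorem}

The size bound is optimal~\cite[Section~7]{FKM24}. Our proof of it is self-contained. For the complexity statement we also cite the classical lower bound for the prefix $\forall\forall\exists$.

The idea is as follows. Start from any model $\fA$ of $\phi$. Every set $S$ of elements of the new structure receives its own map into $\fA$, called a chart, and the atoms involving exactly the elements of $S$ are copied from $\fA$ along this map. This takes care of the universal quantifiers, however the charts are chosen. For the existential quantifiers, we fix in advance a set of \emph{demanded} literals, and let each chart fulfil the demands on its set whenever that is possible. Many demands will fail, but those needed for a witness never do, because the witness in $\fA$ shows how to fulfil them.

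Section~\ref{sec:background} fixes the notation. Section~\ref{sec:demands} constructs the domain and the demands. Section~\ref{sec:model} builds the model and proves Theorem~\ref{thm:main}. Section~\ref{sec:conj} observes that the same proof handles conjunctions. Section~\ref{sec:notes} compares it with earlier proofs and credits the ideas taken from them.

\section{Technical background}\label{sec:background}

Signatures consist of relation symbols, of any arity including zero, and a set $\Cons$ of constants. Structures $\fA,\fB$ have non-empty domains $A,B$. We write $g[y\mapsto b]$ for the assignment $g$ extended by sending $y$ to $b$.

\heading{Measuring size.}
As in~\cite{FKM24}, $|\phi|$ is the number of occurrences of symbols in $\phi$, and the size of a structure is the number of its elements.

\heading{Maslov's class \DMK.}
The general definition concerns sentences in negation normal form, in which distinct quantifiers bind distinct variables. It asks for universally quantified variables $x_1,\ldots,x_K$, all bound outside the scope of every existential quantifier, such that each atom satisfies (a) or (b), or else the innermost quantifier binding one of its variables is existential.

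Such a sentence is equivalent to one of shape~\eqref{eq:prenex}. First pull out the universal quantifiers that are in the scope of no existential one, and permute them so that $x_1,\ldots,x_K$ come first. Then pull out the other quantifiers from left to right. Each existential quantifier still comes after all the quantifiers in whose scope it was, so the atoms of the last kind satisfy~(c). The size grows at most linearly. We therefore work with sentences of shape~\eqref{eq:prenex}.

\heading{Literals over a set.}
Let $E$ be a set disjoint from $\Cons$. A \emph{literal over $E$} is an expression $\lambda$ of the form $R(t_1,\ldots,t_k)$ or $\neg R(t_1,\ldots,t_k)$, where $R$ is a $k$-ary relation symbol and $t_1,\ldots,t_k\in E\cup\Cons$. Its \emph{length} is $k+1$. Its \emph{support} is $\supp(\lambda)=\{t_1,\ldots,t_k\}\cap E$, so constants never belong to the support. If $f$ is a map defined on $\supp(\lambda)$, then $f(\lambda)$ is obtained by replacing every $e\in\supp(\lambda)$ with $f(e)$.

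\section{Polynomials with demands}\label{sec:demands}

This section is purely combinatorial. Fix $n\ge2$, a signature with at most $n$ symbols, and a fresh symbol~$*$. A \emph{request over $E$} is a set $\Lambda$ of literals over $E\cup\{*\}$, each containing~$*$, whose lengths sum to at most~$n$. We write $\Lambda(b)$ for the result of substituting $b$ for $*$ in $\Lambda$.

We want a small set $P$, together with a set $D$ of literals over $P$, in which every request is matched exactly by some element. The set $D$ is allowed to be inconsistent.

\begin{lemma}\label{lem:demands}
Let $T$ be a non-empty set of at most $2^n$ colours. There are a set $P$ of size at most $(4n^3)^{3n+1}$, a colouring $\mu\colon P\to T$ and a set $D$ of literals over $P$ with the following property. For every $S\subseteq P$ with $|S|\le n$, every $\tau\in T$ and every request $\Lambda$ over $S$, there is $b\in P\setminus S$ such that $\mu(b)=\tau$ and
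\begin{equation}\label{eq:exact}
\{\lambda\in D \;:\; b\in\supp(\lambda)\subseteq S\cup\{b\}\}\;=\;\Lambda(b).
\end{equation}
\end{lemma}

An element is too short to spell out $n$ other elements. We therefore take the elements to be polynomials, and let each of them refer to the others by their values at a single point.

\begin{proof}
Let $q$ be a power of two with $2n^3\le q<4n^3$, and let $\F$ be the field with $q$ elements. Let $P$ be the set of polynomials over $\F$ of degree at most $3n$. Then $|P|=q^{3n+1}$.

\smallskip\noindent\emph{Labels.}
A \emph{label} is a triple consisting of a colour, a point of $\F$ and a request over $\F$. A request over $\F$ can be written as a word of length $n$ whose letters are signed relation symbols, constants, elements of $\F$, the symbol $*$ and a blank. There are at most $2n+q+2\le2q$ letters, so there are at most $2^n\cdot q\cdot(2q)^n\le q^{3n}$ labels. Fix a surjection from $\F^{3n}$ onto the labels. Applying it to the coefficients of $X,\ldots,X^{3n}$ gives each $b\in P$ a label $(\mu(b),s_b,\Lambda_b)$. Thus every label occurs, and changing the constant term of a polynomial does not change its label.

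\smallskip\noindent\emph{Demands.}
For $b\in P$, define $\nu_b\colon P\to\F\cup\{*\}$ by
\[
\nu_b(b)=*,\qquad \nu_b(e)=e(s_b)\quad\text{for } e\ne b .
\]
Say that $b$ \emph{demands} a literal $\lambda$ over $P$ if $\nu_b(\lambda)\in\Lambda_b$. Every literal of $\Lambda_b$ contains $*$, so $b$ only demands literals in which it occurs. Let $D$ be the set of literals demanded by some polynomial.

\smallskip\noindent\emph{Matching a request.}
Let $S$, $\tau$ and $\Lambda$ be given. Two distinct members of $P$ agree on at most $3n$ points, and $3n\binom n2<q$. Hence there is $s\in\F$ at which the members of $S$ take pairwise distinct values. Obtain $\Lambda'$ from $\Lambda$ by replacing each $e\in S$ with $e(s)$, and take a polynomial with label $(\tau,s,\Lambda')$. Choose its constant term so that the resulting polynomial $b$ satisfies, for all $e\in S$:
\[
b\ne e,\qquad\text{and}\qquad b(s_e)\text{ does not occur in }\Lambda_e .
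\]
This is possible because each $e$ excludes at most $n+1$ constant terms, and $n(n+1)<q$.

Now let $\lambda$ be a literal with $b\in\supp(\lambda)\subseteq S\cup\{b\}$. Only a member of $S\cup\{b\}$ can demand it. No $e\in S$ does, since $\nu_e(\lambda)$ contains $b(s_e)$. So $\lambda\in D$ iff $\nu_b(\lambda)\in\Lambda'$. As $\nu_b$ is injective on $S\cup\{b\}$ and maps $\Lambda(b)$ onto $\Lambda'$, this holds iff $\lambda\in\Lambda(b)$. Every literal of $\Lambda(b)$ has a support of the form considered, so \eqref{eq:exact} follows.
\end{proof}

\section{Small-model construction for $\overline{\text{K}}$}\label{sec:model}

Fix a sentence $\phi$ of shape~\eqref{eq:prenex} and a model $\fA\models\phi$ over its signature. Put $n=\max(|\phi|,2)$.

Let $U$ be the set of atoms of $\psi$ with exactly one variable. This variable may be repeated, and constants may occur. For $a\in A$, let
\[
\tp(a)=\{\gamma\in U:\fA\models\gamma(a)\}.
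\]
The set $T=\{\tp(a):a\in A\}$ is non-empty and has at most $2^n$ members. Let $P$, $\mu$ and $D$ be given for it by Lemma~\ref{lem:demands}.

\heading{Model construction.}
A \emph{chart} on $S\subseteq P$ is a map $h\colon S\to A$, not necessarily injective, such that $\tp(h(e))=\mu(e)$ for all $e\in S$. We always extend $h$ to the constants by $h(c)=c^{\fA}$. Every colour is realised in $\fA$. Hence every subset of $P$ has a chart, and every chart extends to any larger subset. A chart $h$ \emph{fulfils} a literal $\lambda$ if $\fA\models h(\lambda)$.

For each $S\subseteq P$, choose a chart $h_S$ on $S$ by the following rule.
\begin{quote}
If some chart on $S$ fulfils all the literals of $D$ whose support is exactly $S$, let $h_S$ be such a chart. Otherwise, let $h_S$ be any chart on $S$.
\end{quote}
The structure $\fB$ has domain $B=P\cup\Cons$ and interprets each constant by itself. For each atom $\lambda$ over $P$, we set
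\begin{equation}\label{eq:def}
\fB\models\lambda\quad\text{iff}\quad\fA\models h_{\supp(\lambda)}(\lambda).
\end{equation}
Each atom has exactly one support, so $\fB$ is well defined. Clearly \eqref{eq:def} also holds for negated atoms.

\heading{Correspondence of assignments.}
It remains to show that $\fB\models\phi$. For $0\le t\le M$, put
\[
\Vars_t=\{x_1,\ldots,x_K,y_1,\ldots,y_t\},\qquad
\phi_t=\mathrm{Q}_{t+1}y_{t+1}\ldots\mathrm{Q}_My_M.\ \psi .
\]
For an assignment $g\colon\Vars_t\to B$, let $S_g$ be the set of polynomials in its image. Note that $|S_g|\le n$. A chart $h$ on $S_g$ is \emph{faithful to $g$} if every atom $\gamma$ of $\psi$ with all its variables in $\Vars_t$ satisfies
\begin{equation}\label{eq:agree}
\fB,g\models\gamma\quad\text{iff}\quad\fA,h\circ g\models\gamma .
\end{equation}

For atoms of kind~(a), this equivalence holds for \emph{every} chart $h$ on $S_g$. Indeed, if $g$ sends no variable of $\gamma$ into $P$, then both sides evaluate the same atom on constants in $\fA$. If it sends the only variable of $\gamma$ to $e\in P$, then both sides say that $\gamma\in\mu(e)$, because $h_{\{e\}}$ and $h$ are charts.

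\begin{claim}\label{clm:transfer}
Let $g\colon\Vars_t\to B$, and let $h$ be faithful to $g$. If $\fA,h\circ g\models\phi_t$, then $\fB,g\models\phi_t$.
\end{claim}

\begin{proof}
We use downward induction on $t$. For $t=M$, the claim follows from~\eqref{eq:agree}, as $\phi_M=\psi$ is a Boolean combination of its atoms.

Let $t<M$ and $y=y_{t+1}$. Call an atom of $\psi$ \emph{new} if it contains $y$ and all its variables are in $\Vars_{t+1}$. In both cases below we extend $g$ to $g'$ and $h$ to $h'$. To see that $h'$ is faithful to $g'$, it suffices to check the new atoms.

\smallskip\noindent\emph{Universal step: $\mathrm{Q}_{t+1}=\forall$.}
Take any $b\in B$, put $g'=g[y\mapsto b]$, and extend $h$ to a chart $h'$ on $S_{g'}$. The last variable of a new atom is the universal variable $y$, so the atom is of neither kind (b) nor kind (c). It is therefore of kind~(a), and $h'$ is faithful to $g'$. Since $h'\circ g'$ extends $h\circ g$, we have $\fA,h'\circ g'\models\phi_{t+1}$. By induction, $\fB,g'\models\phi_{t+1}$. As $b$ was arbitrary, $\fB,g\models\phi_t$.

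\smallskip\noindent\emph{Existential step: $\mathrm{Q}_{t+1}=\exists$.}
Choose $a\in A$ such that $f=(h\circ g)[y\mapsto a]$ satisfies $\phi_{t+1}$ in $\fA$. For each new atom $\gamma$, take whichever of $\gamma$ and $\neg\gamma$ is true in $\fA$ under $f$. In it, replace $y$ with $*$ and every other variable $v$ with $g(v)$. The resulting literals have total length at most $|\psi|\le n$, so they form a request $\Lambda$ over $S_g$.

Lemma~\ref{lem:demands} gives $b\in P\setminus S_g$ with $\mu(b)=\tp(a)$ that satisfies~\eqref{eq:exact} for $S=S_g$. Put $g'=g[y\mapsto b]$ and $h'=h\cup\{b\mapsto a\}$. Then $h'$ is a chart on $S_{g'}$ and $h'\circ g'=f$. In particular, $h'$ fulfils every literal of $\Lambda(b)$.

We show that every $\lambda\in\Lambda(b)$ is true in $\fB$. Let $Z=\supp(\lambda)$, so that $b\in Z\subseteq S_g\cup\{b\}$. By~\eqref{eq:exact}, all the literals of $D$ with support $Z$ belong to $\Lambda(b)$. Hence the restriction of $h'$ to $Z$ is a chart fulfilling all of them. By our rule, $h_Z$ fulfils all of them too. One of them is $\lambda$, again by~\eqref{eq:exact}. So $\fB\models\lambda$ by~\eqref{eq:def}.

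Thus every new atom has the same truth value in $\fB$ under $g'$ as in $\fA$ under $f$, and $h'$ is faithful to $g'$. By induction, $\fB,g'\models\phi_{t+1}$, and so $\fB,g\models\phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $g\colon\Vars_0\to B$, and let $h=h_{S_g}$. An atom of $\psi$ with all its variables in $\Vars_0$ is of kind (a) or~(b). An atom of kind~(b) is turned by $g$ into an atom with support exactly $S_g$, so for it \eqref{eq:agree} is just the definition~\eqref{eq:def}. Hence $h$ is faithful to $g$. Since $\fA\models\phi$, we have $\fA,h\circ g\models\phi_0$, and Claim~\ref{clm:transfer} gives $\fB,g\models\phi_0$. As $g$ was arbitrary, $\fB\models\phi$. The size of $\fB$ is at most
\[
N=(4n^3)^{3n+1}+n=2^{\cO(n\cdot\log n)}.
\]

To decide satisfiability, guess a structure with at most $N$ elements and evaluate $\phi$ in it. There are at most $n$ relation tables with at most $N^n$ entries each, and at most $N^n$ assignments to the variables. This takes nondeterministic time $2^{\cO(n^2\log n)}$.

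For the lower bound, satisfiability of relational equality-free sentences $\forall x_1\forall x_2\exists y_1.\,\psi$, with $\psi$ quantifier-free, is \NExpTime-hard~\cite{Fur84}. Every such sentence has shape~\eqref{eq:prenex} with $K=2$.
\end{proof}

\section{Conjunctions of $\overline{\text{K}}$-sentences}\label{sec:conj}

The class \DMDK{} consists of the finite conjunctions of \DMK-sentences, where $K$ may vary between the conjuncts. The extension of Theorem~\ref{thm:main} to it, also due to~\cite{FKM24}, needs no new argument.

\begin{theorem}
If a sentence $\phi$ of \DMDK{} has a model, then it has one with $2^{\cO(|\phi|\cdot\log|\phi|)}$ elements. The satisfiability problem for \DMDK{} is \NExpTime-complete.
\end{theorem}

\begin{proof}
Put each conjunct in shape~\eqref{eq:prenex}, and let $\fA\models\phi$. The construction of $\fB$ depends only on $\fA$, $n$ and $U$. Carry it out with $n=\max(|\phi|,2)$ and with $U$ the set of one-variable atoms of all the conjuncts. The argument of Section~\ref{sec:model} then shows that $\fB$ satisfies each conjunct. The complexity bounds follow as before.
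\end{proof}

\section{Notes on related work}\label{sec:notes}

\noindent\textbf{The original proof.}
The argument of~\cite{FKM24} passes from a model to a winning strategy in a satisfiability game over outer-types. It reduces the number of $1$-types by one simulation between games, and the number of positions by a quotient. It then builds a structure on a coloured paradoxical tournament and verifies it by a second simulation. The tournament comes from the probabilistic method or from Paley graphs.

Our proof owes three ideas to that paper. First, a witness needs to record only the truth values of the atoms in which it is the last variable. Second, it should recognise the earlier elements by short names, while they have no say about it. Lemma~\ref{lem:demands} plays this role in place of the tournament. Third, a set of elements can receive the intended configuration when one with the right $1$-types exists, and an arbitrary admissible one otherwise.

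What we add is to keep the given model $\fA$ at hand and to copy from it through charts. Everything copied is then realised in $\fA$ by construction, so no family of outer-types has to be described, closed or counted. The colours record only the one-variable atoms of $\psi$, so there are at most $2^n$ of them even in the presence of constants. Any other fact about a witness and the constants is an ordinary demand, with a singleton support.

\heading{The proof by Skolemisation.}
The proof of Fiuk~\cite{Fiu26b} is the simplest earlier one that we know. As outlined in the introduction of that paper, it has three steps. A Skolemisation procedure removes quantifier alternation. Goldfarb's random construction~\cite{Gol93}, which extends that of Gurevich and Shelah~\cite{GS83}, then provides finite models. As it does not give the required size directly, it is refined with ideas from~\cite{FKM24}.

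Here, alternation costs only the universal step of Claim~\ref{clm:transfer}, and the optimal size comes from counting the labels in Lemma~\ref{lem:demands}. We share with the random constructions the principle of fixing the unary data first and then deciding the atoms separately on each set of elements. The paper~\cite{Fiu26b} also treats \DMK{} with an equivalence relation, which we do not consider.

\heading{Explicit structures with extension properties.}
Separating a few polynomials by their values at one point is the standard way to obtain perfect hash functions from Reed--Solomon codes~\cite{RS60}. Letting each element encode a short constraint on the others is in the spirit of the explicit graphs with extension properties of Blass and Rossman~\cite{BR05}. Hash functions have also been used by Fiuk~\cite{Fiu26a} to derandomise a finite model construction for the guarded fragment.

\end{document}
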